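\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\lm}{\mathcal L}
\newcommand{\rc}{\mathcal R}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cc}{\mathcal C}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\ck}{\mathcal K}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Quantitative recurrence under exponential mixing]{Quantitative recurrence under exponential mixing: sharp counting and the limits of the zero-one law}
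\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a piecewise expanding map of $[0,1]^d$ with an exponentially mixing absolutely continuous invariant measure $\mu$, and let $\{H_n\}$ be hyperrectangles, hyperboloids or other regular sets. With no condition on the density, we prove that for almost every $\bx$ the number of $n\le N$ with $T^n\bx\in\bx+H_n$ is $\Phi+O(\sqrt{\Phi\log\log\Phi})$, where $\Phi=\sum_{n\le N}\mu(\bx+H_n)$. The error term is optimal, and the zero-one laws of He and Liao follow without their density hypotheses. The formula also holds for large classes of singular measures. We then determine what mixing gives when $T$ is only measurable: a non-increasing sequence $\{r_n\}$ is an almost sure recurrence rate for every exponentially mixing Lebesgue-preserving map of $[0,1]$ if and only if $\limsup_N\sum_{n=N}^{2^N}r_n>0$. In particular, exponential mixing alone does not imply the zero-one law.
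\end{abstract}
\maketitle

\section{Introduction}
In a probability measure-preserving system on a separable metric space, almost every orbit accumulates at its starting point. Boshernitzan \cite{Bos} attached a speed to this theorem of Poincar\'e. Much later work asks exactly which speeds occur, and how often an orbit achieves them.

We work mainly on $[0,1]^d$ with the maximum norm $|\cdot|$. We write $\lm^d$ for Lebesgue measure and $A(\varepsilon)$ for the open $\varepsilon$-neighbourhood of $A$. For $\br\in[0,1]^d$ put $R(\bx,\br)=\prod_{i=1}^d(x_i-r_i,x_i+r_i)$. Given a Borel map $T$, an invariant probability measure $\mu$ and a sequence $\{\br_n\}\subset[0,1]^d$, set
\begin{equation}\label{eq:SPhi}
S(N,\bx)=\#\{n\le N:T^n\bx\in R(\bx,\br_n)\},\qquad \Phi(N,\bx)=\sum_{n=1}^N\mu(R(\bx,\br_n)).
\end{equation}
The recurrence set is $\rc(\{\br_n\})=\{\bx:S(N,\bx)\to\infty\}$.

\begin{defn}[Piecewise expanding map]\label{d:pe}
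The map $T$ is piecewise expanding if there are finitely many disjoint open sets $U_i$, whose closures cover $[0,1]^d$, with the following properties. On each $U_i$ the map $T$ is injective, extends to a $C^1$ map on $\overline{U_i}$, and satisfies $\sup\|(D_\bx T)^{-1}\|<1$. Moreover $\lm^d((\partial U_i)(\varepsilon))=O(\varepsilon)$ as $\varepsilon\to0$.
\end{defn}

\begin{defn}[Exponential mixing]\label{d:mix}
The measure $\mu$ is exponentially mixing for a family $\cc$ if there are $c,\tau>0$ such that
\begin{equation}\label{eq:mix}
|\mu(F\cap T^{-n}G)-\mu(F)\mu(G)|\le ce^{-\tau n}\mu(G)
\end{equation}
for all $F\in\cc$, all Borel sets $G$ and all $n\ge1$. If no family is named, $\cc$ consists of the hyperrectangles, that is, of all products of intervals, possibly degenerate.
\end{defn}

Our starting point is the following result. Remark \ref{r:def} compares its definitions with ours.

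\begin{thm}[He and Liao \cite{HL}]\label{t:HL}
Let $T$ be piecewise expanding and let $\mu$ be exponentially mixing, with a density in $L^q(\lm^d)$ for some $q>1$. If $|\br_n|\to0$, then $\mu(\rc(\{\br_n\}))$ is $0$ or $1$ according as $\sum_nr_{n,1}\cdots r_{n,d}$ converges or diverges.
\end{thm}

They also proved a version for hyperboloids, for densities bounded above and below on an open set of full measure. Earlier zero-one laws, mostly for conformal systems, are in \cite{BF,CWW,HLSW,KKP,KZ}.

Attention has since moved to counting. He \cite{He} found the asymptotic behaviour of $S(N,\bx)$, again for densities in $L^q$, and allowed countably many branches. Levesley, Li, Simmons and Velani \cite{LLSV} obtained the error term $O(\Phi^{1/2}\log^{3/2+\varepsilon}\Phi)$ for piecewise linear maps preserving Lebesgue measure. Persson \cite{Per} and Persson and Rodriguez Sponheimer \cite{PRS} allow singular measures, but let the radii depend on $\bx$ so that the balls have prescribed measure. Huang, Li and Velani \cite{HuLV} treat Gibbs measures on self-conformal sets. They use either such radii, or radii independent of $\bx$ when the measure is equivalent to a Hausdorff measure. See \cite{RS} for distributional results.

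For radii independent of $\bx$ and general measures, the sum of the measures of the sets $\{\bx:T^n\bx\in R(\bx,\br_n)\}$ does not decide recurrence \cite{ABB}. The survey of He, Li and Velani \cite[\S4]{HLV} proposes instead, in its Claim~T and an accompanying zero-one statement, that for exponentially mixing systems the pointwise sum $\Phi(N,\bx)$ governs the returns. We prove a sharp form of this under very weak regularity of $T$, and we show that it does not follow from mixing alone. The formula in question is
\begin{equation}\label{eq:count}
S(N,\bx)=\Phi(N,\bx)+O\Big(1+\sqrt{\Phi(N,\bx)\log\log(\Phi(N,\bx)+3)}\Big)\quad\text{for $\mu$-a.e.\ }\bx,
\end{equation}
where the implied constant may depend on $\bx$. It implies that almost every $\bx$ is recurrent exactly when $\Phi(N,\bx)\to\infty$.

\begin{thm}\label{t:main}
Let $T$ be piecewise expanding and let $\mu$ be absolutely continuous and exponentially mixing. Then \eqref{eq:count} holds for every sequence $\{\br_n\}\subset[0,1]^d$, and
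\[\mu(\rc(\{\br_n\}))=\begin{cases}0&\text{if }\sum_{n}r_{n,1}\cdots r_{n,d}<\infty,\\1&\text{if }\sum_{n}r_{n,1}\cdots r_{n,d}=\infty.\end{cases}\]
\end{thm}

The shape of the targets plays little role. Call a sequence of Borel sets $H_n\subset[-1,1]^d$ \emph{regular} if $tH_n\subset H_n$ for $0<t\le1$, and $\lm^d((\partial H_n)(\varepsilon))=O(\varepsilon)$ for $0<\varepsilon\le1$, uniformly in $n$. Convex sets containing the origin are regular. So are the hyperboloids $\{\bz\in[-1,1]^d:|z_1\cdots z_d|<\delta_n\}$, whose volume is comparable to $\delta_n(-\log\delta_n)^{d-1}$ for $\delta_n\le1/2$.

\begin{thm}\label{t:shape}
Let $T$ and $\mu$ be as in Theorem \ref{t:main} and let $\{H_n\}$ be regular. Suppose that $\mu$ is also exponentially mixing for the sets $(\bx+H_n)\cap[0,1]^d$; this is automatic if the density lies in $L^q(\lm^d)$ for some $q>1$. Then \eqref{eq:count} holds with $\bx+H_n$ in place of $R(\bx,\br_n)$ in \eqref{eq:SPhi}. The set of $\bx$ with $T^n\bx\in\bx+H_n$ infinitely often has measure $0$ or $1$ according as $\sum_n\lm^d(H_n)$ converges or diverges.
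\end{thm}

We turn to singular measures. Put $\exp_0(n)=n$ and $\exp_{\ell+1}(n)=2^{\exp_\ell(n)}$. Call $T$ \emph{piecewise H\"older}, with a non-empty closed singular set $\cs$, if for some $0<\alpha<1$
\[|T\bx-T\by|\le|\bx-\by|^\alpha\quad\text{whenever}\quad|\bx-\by|^\alpha\le\alpha\dist(\bx,\cs).\]
Piecewise expanding maps and the Gauss map are examples.

\begin{thm}\label{t:sing}
Let $\mu$ be any exponentially mixing invariant probability measure on $[0,1]^d$. Then \eqref{eq:count} holds for every $\{\br_n\}$ in each of the following cases.
\begin{enumerate}[\upshape(1)]
\item $d=1$, and $[0,1]$ splits into finitely many intervals on which $T$ is monotone.
\item $T$ is piecewise H\"older, and there are $\ell$ and $C$ such that $\mu(V(1/\exp_\ell(n)))\le C/n$ for all $n$, whenever $V$ is $\cs$ or a hyperplane $\{x_i=t\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:gibbs}
Let $\nu$ be the invariant Gibbs measure of a H\"older potential on a full shift $(\Sigma,\sigma)$ with finitely many, and at least two, symbols. Let $\pi\colon\Sigma\to\R^d$ be H\"older continuous and let $\mu=\pi_*\nu$. Suppose that for some $C,\delta,r_0>0$ the Euclidean balls satisfy
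\begin{equation}\label{eq:ann}
\mu\big((\partial B(\bx,r))(\varepsilon)\big)\le C\varepsilon^\delta\qquad(\bx\in\pi(\Sigma),\ 0<r\le r_0,\ \varepsilon>0).
\end{equation}
Then for any radii $0<r_n\le r_0$ and $\nu$-almost every $\omega$, the estimate \eqref{eq:count} holds with $S=\#\{n\le N:\pi\sigma^n\omega\in B(\pi\omega,r_n)\}$ and $\Phi=\sum_{n\le N}\mu(B(\pi\omega,r_n))$.
\end{thm}

Annulus estimates of the form \eqref{eq:ann} are proved in \cite{HuLV} for Gibbs measures on self-conformal sets.

The last two theorems describe what remains when nothing is known about $T$ beyond mixing. Let $\log^*N$ be the least $\ell$ with $\exp_\ell(1)\ge N$.

\begin{thm}\label{t:any}
Let $T$ be any Borel map of $[0,1]^d$, and let $\mu$ be any exponentially mixing invariant probability measure. For every $\{\br_n\}$ and $\mu$-almost every $\bx$ the following hold.
\begin{enumerate}[\upshape(1)]
\item If $\Phi(N,\bx)$ is bounded, then so is $S(N,\bx)$.
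\item If $\limsup_{N}\big(\Phi(2^N,\bx)-\Phi(N,\bx)\big)>0$, then $S(N,\bx)\to\infty$.
\item With $\Phi=\Phi(N,\bx)$ and $\Lambda=\log^*N$, as $N\to\infty$,
\[S(N,\bx)=\Phi+O\big(\sqrt{\Lambda(\Phi+\Lambda)}\,\log^2(\Phi+\Lambda)\big).\]
\end{enumerate}
\end{thm}

Thus $S\sim\Phi$ as soon as $\Phi\ge(\log^*N)^{1+\varepsilon}$ for large $N$. The closest earlier statement to (2) is \cite[Theorem B]{KKP}. It concerns interval maps and balls of prescribed measures $M_n$, and asks that $\limsup_N\sum_{n=c\log N}^NM_n=\infty$. The window $[N,2^N]$ turns out to be intrinsic to the problem.

\begin{thm}\label{t:sharp}
Let $\{r_n\}\subset[0,1]$ be non-increasing.
\begin{enumerate}[\upshape(1)]
\item If $\limsup_N\sum_{n=N}^{2^N}r_n>0$, then $\lm^1(\rc(\{r_n\}))=1$ for every Borel map of $[0,1]$ for which $\lm^1$ is invariant and exponentially mixing.
\item Otherwise there is such a map with $\lm^1(\rc(\{r_n\}))=0$.
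\end{enumerate}
\end{thm}

\begin{rem}
Let $t_k=\exp_k(1)$ and $r_n=1/(kt_{k+1})$ for $t_k<n\le t_{k+1}$, $k\ge1$. Then $\sum r_n=\infty$, yet case (2) applies. Hence neither the zero-one law nor $S\sim\Phi$ is a consequence of exponential mixing, even for Lebesgue measure. By Theorem \ref{t:any}\,(2), the condition $\limsup\Phi/\log^*N>0$ forces recurrence. Replacing $1/k$ by a slowly decreasing null sequence shows that no function $o(\log^*N)$ can take the place of $\log^*N$ here.
\end{rem}

\begin{rem}
The error term in \eqref{eq:count} cannot be reduced. Take the doubling map, $r_{k^2}=k^{-1/2}$, and $r_n=0$ for other $n$. Let $\xi_k$ indicate that $x$ and $T^{k^2}x$, both truncated to $k$ binary digits, are within $k^{-1/2}$ of each other. It differs from the true indicator on a set of measure $O(2^{-k})$, and depends on the first $(k+1)^2$ digits of $x$. Its conditional mean given the first $k^2$ digits is $\mu(R(x,r_{k^2}))+O(2^{-k})$. The martingale law of the iterated logarithm \cite{St} now gives $\limsup(S-\Phi)/\sqrt{2\Phi\log\log\Phi}=1$ almost everywhere.
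\end{rem}

\begin{rem}\label{r:def}
In \cite{HL}, \eqref{eq:mix} is required for $F,G$ in any family whose boundaries have bounded Minkowski content. This implies all our mixing hypotheses in Theorems \ref{t:main} and \ref{t:shape}, since \eqref{eq:mix} is additive in $G$ and survives monotone limits. The weakening matters. For $\bx\mapsto2\bx\bmod1$ on the square, a square $G$ of side $2^{-n}$ and the set $F=T^{-n}G$ have bounded perimeter, but they violate \eqref{eq:mix}. Also, expansion is stated in \cite{HL} through $\|D_\bx T\|$, while the proofs use contraction of inverse branches, as in Definition \ref{d:pe}. For densities in $L^q$ the distinction is immaterial: Theorem \ref{t:sing}\,(2) applies, and our proofs then use no expansion.
\end{rem}

\begin{rem}
The positive results remain true, with the same proofs, if the rate in \eqref{eq:mix} is $c\exp(-n^\beta)$ with $\beta>0$. We do not know whether a summable rate suffices in Theorem \ref{t:main}.
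\end{rem}

As in \cite{HLSW,HL}, we freeze the target on small cells. We then estimate exponential moments instead of pair correlations, on blocks of times of nearly exponential length. Regularity of $T$ is needed only to make distant blocks independent. Section \ref{s:general} carries this out in a general setting, and Section \ref{s:appl} deduces Theorems \ref{t:main}--\ref{t:any}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

\section{A general counting theorem}\label{s:general}
In this section $(X,\mathcal B,\mu,T)$ is a probability measure-preserving system and $\cc\subset\mathcal B$ is a family containing $\emptyset$. We assume the following.
\begin{enumerate}[(A)]
\item For some $c>0$ and $0<\beta\le1$, inequality \eqref{eq:mix} holds for $F\in\cc$ and $G\in\mathcal B$ with $\phi(n)=c\exp(-n^\beta)$ in place of $ce^{-\tau n}$.
\item $\{\cp_n\}$ is a refining sequence of finite partitions into sets of $\cc$. It generates $\mathcal B$, and $\#\cp_n$ grows at most polynomially. The atom containing $x$ is denoted by $\cp_n(x)$.
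\item $\mathcal A_n\subset X\times X$ are measurable sets whose sections $A_n(x)=\{y:(x,y)\in\mathcal A_n\}$ belong to $\cc$. Let $\Delta_n(x)$ be the union of the atoms $P\in\cp_n$ such that $\one_{\mathcal A_n}$ is not constant on $\cp_n(x)\times P$. Then $\sum_n\mu(\Delta_n(x))<\infty$ for almost every $x$.
\end{enumerate}
One further condition will be assumed only where stated.
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item There is $\ell$ such that, for almost every $x$ and all $n\ge n_0(x)$,
\[T^n\big(\cp_{\exp_\ell(n)}(x)\big)\subset\cp_n(T^nx).\]
\end{enumerate}

\begin{thm}\label{t:general}
Put $S(N,x)=\sum_{n\le N}\one_{A_n(x)}(T^nx)$ and $\Phi(N,x)=\sum_{n\le N}\mu(A_n(x))$. Under {\upshape(A)--(C)}, statements {\upshape(1)--(3)} of Theorem \ref{t:any} hold for almost every $x$. If {\upshape(D)} also holds, then so does \eqref{eq:count}.
\end{thm}

A sequence of functions or sets depending on $x$ is \emph{adapted} if its $n$-th term depends only on $\cp_n(x)$.

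\subsection{Convergence part}
\begin{lem}\label{l:conv}
Let $\{V_n(x)\}$ be adapted measurable sets. For almost every $x$ with $\sum_n\mu(V_n(x))<\infty$, we have $T^nx\in V_n(x)$ for only finitely many $n$.
\end{lem}
\begin{proof}
Fix $M\in\N$. Let $V_n'(x)=V_n(x)$ if $\sum_{i\le n}\mu(V_i(x))\le M$, and $V'_n(x)=\emptyset$ otherwise. This sequence is adapted. Applying (A) on each atom of $\cp_n$ gives
\[\mu\{x:T^nx\in V_n'(x)\}\le\int\mu(V_n'(x))\dif\mu(x)+\#\cp_n\cdot\phi(n).\]
The right side is summable in $n$. Apply the Borel--Cantelli lemma and let $M\to\infty$.
\end{proof}

Choose a point $x_P$ in each atom $P$, and put
\[\hat A_n(x)=A_n(x_{\cp_n(x)}),\qquad\xi_n(x)=\one_{\hat A_n(x)}(T^nx),\qquad p_n(x)=\mu(\hat A_n(x)).\]
The sequences $\hat A_n$ and $\Delta_n$ are adapted, and $A_n(x)\triangle\hat A_n(x)\subset\Delta_n(x)$. By (C) and Lemma \ref{l:conv}, for almost every $x$,
\begin{equation}\label{eq:freeze}
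\sum_n|p_n(x)-\mu(A_n(x))|<\infty\qquad\text{and}\qquad T^nx\notin\Delta_n(x)\text{ for all large }n.
\end{equation}
It therefore suffices to prove Theorem \ref{t:general} with $S(N,\cdot)=\sum_{n\le N}\xi_n$ and $\Phi(N,\cdot)=\sum_{n\le N}p_n$, and we use these definitions for the rest of the section. Statement (1) is now a case of Lemma \ref{l:conv}.

\subsection{Divergence part}
\subsubsection{An exponential moment for fixed targets}
Let $\kappa=\sum_n\phi(n)$, $K=2(1+\kappa)$, $C_0=8K$ and $\lambda_0=1/(2C_0)$. The next proof is a multiplicative form of Gordin's martingale decomposition \cite{Go}. The additive form was applied to shrinking targets in \cite{HNTV}.

\begin{lem}\label{l:moment}
For $F_0,\dots,F_M\in\cc$ and $|\lambda|\le\lambda_0$,
\[\int\exp\Big(\lambda\sum_{i=0}^M\big(\one_{F_i}\circ T^i-\mu(F_i)\big)-C_0\lambda^2\sum_{i=0}^M\mu(F_i)\Big)\dif\mu\le1.\]
\end{lem}
\begin{proof}
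Let $\widehat T$ be the transfer operator, defined by $\int f\cdot g\circ T\dif\mu=\int\widehat Tf\cdot g\dif\mu$. Put $f_i=\one_{F_i}-\mu(F_i)$ and $g_i=\sum_{j<i}\widehat T^{i-j}f_j$. By (A), $\|\widehat T^nf_j\|_\infty\le\phi(n)$, so $|g_i|\le\kappa$. For $|t|\le1/(2K)$ put
\[u_i=1+tg_i\in[3/4,5/4],\qquad w_i=1+tf_i/u_i.\]
Then $u_0=1$ and $\widehat T(u_iw_i)=u_{i+1}$. By induction $\widehat T^{i}\big(\prod_{j<i}w_j\circ T^j\big)=u_i$, whence
\begin{equation}\label{eq:prod}
\int\prod_{i=0}^Mw_i\circ T^i\dif\mu=\int u_{M+1}\dif\mu=1.
\end{equation}
Let $y=tf_i/u_i$. We have $|y|\le1/3$, $|y-tf_i|\le\frac43\kappa t^2|f_i|$ and $y^2\le\frac{16}9t^2|f_i|$. Since $\log(1+y)\ge y-y^2$ and $|f_i|\le f_i+2\mu(F_i)$,
\[\log w_i\ge tf_i-Kt^2|f_i|\ge(t-Kt^2)f_i-2Kt^2\mu(F_i).\]
As $|\lambda|\le1/(4K)$, there is $t\in[-2|\lambda|,2|\lambda|]$ with $t-Kt^2=\lambda$. Insert this $t$ in \eqref{eq:prod}.
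\end{proof}

\subsubsection{Estimates on a block}
Define $N_{k+1}=\lceil\exp(N_k^{\beta/2})\rceil$. We take $N_0$ so large that $N_{k+1}\ge2N_k$ and $N_{k+2}\ge e^{N_k}$ for all $k\ge0$. Put
\[I_k=[N_k,N_{k+1})\cap\N,\qquad\cq_k=\cp_{N_{k+1}},\qquad\varepsilon_k=N_k\cdot\#\cq_k\cdot\phi(N_k).\]
By (B), $C_1:=1+\sum_k\varepsilon_k<\infty$. Only $O(\log^*N)$ blocks $I_k$ meet $[1,N]$.

For $|\lambda|\le\lambda_0$ and an adapted sequence $\chi_n\colon X\to\{0,1\}$, let
\[Y_k=\exp\Big(\sum_{n\in I_k}\chi_n\big(\lambda(\xi_n-p_n)-C_0\lambda^2p_n\big)\Big).\]
On an atom $P\in\cq_k$, all the $\chi_n$ and $\hat A_n$ with $n\in I_k$ are constant. Thus $Y_k=g\circ T^{N_k}$ on $P$, where $g\ge0$ and $\int g\dif\mu\le1$ by Lemma \ref{l:moment}. By (A),
\begin{equation}\label{eq:block}
\int_PY_k\dif\mu\le\mu(P)+\phi(N_k)\qquad(P\in\cq_k).
\end{equation}

\begin{proof}[Proof of statement {\upshape(2)}]
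Fix $n_0$ and let $E=\{x:\xi_n(x)=0\text{ for all }n\ge n_0\}$. Take $\chi_n\equiv1$ and $\lambda=-\lambda_0$ in \eqref{eq:block}. For large $k$ and all $x$ we get
\[\mu(E\cap\cq_k(x))\exp\Big(\frac{\lambda_0}2\sum_{n\in I_k}p_n(x)\Big)\le\mu(\cq_k(x))+\phi(N_k).\]
The atoms of $\cq_k$ of measure less than $N_k\phi(N_k)$ have total measure at most $\varepsilon_k$. So $\phi(N_k)/\mu(\cq_k(x))\to0$ almost everywhere. By martingale convergence, $\mu(E\cap\cq_k(x))/\mu(\cq_k(x))\to1$ for almost every $x\in E$. Hence $\sum_{n\in I_k}p_n(x)\to0$ for almost every $x\in E$. Since $[N,2^N]$ meets at most three blocks for large $N$, statement (2) follows.
\end{proof}

\subsubsection{Estimates on a union of distant blocks}
Let $J\subset\N$ and $G\in\mathcal B$. Call $(J,G)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_G\exp\Big(\sum_{n\in J'}\chi_n\big(\lambda(\xi_n-p_n)-C_0\lambda^2p_n\big)\Big)\dif\mu\le C_1
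\end{equation}
for all finite $J'\subset J$, all $|\lambda|\le\lambda_0$ and all adapted $\chi_n\colon X\to\{0,1\}$. Summing \eqref{eq:block} over $P$ shows that each $(I_k,X)$ is admissible.

\begin{lem}\label{l:far}
Assume {\upshape(D)} and put $q=2\ell+3$. There are sets $G_k$ such that almost every $x$ belongs to all but finitely many of them, and such that for every $k_0\ge0$ the pair
\[\Big(\bigcup_{i\ge0}I_{k_0+iq},\ \bigcap_{i\ge0}G_{k_0+iq}\Big)\]
is admissible.
\end{lem}
\begin{proof}
Let $G_k$ be the union of those atoms of $\cq_{k+2\ell}$ on which every $\xi_n$, $n\in I_k$, is constant. Take $x$ satisfying (D) and \eqref{eq:freeze}, a large $k$, and $n\in I_k$. Since $\exp_\ell(n)\le N_{k+2\ell+1}$, every $y\in\cq_{k+2\ell}(x)$ satisfies $y\in\cp_n(x)$ and $T^ny\in\cp_n(T^nx)$. As $T^nx\notin\Delta_n(x)$, this gives $\xi_n(y)=\xi_n(x)$. So $x\in G_k$.

For $k=k_0+iq$ let $W_k=\prod_{j=0}^i\one_{G_{k_0+jq}}Y_{k_0+jq}$, and let $W_{k_0-q}=1$. The function $W_{k-q}$ is constant on the atoms of $\cq_k$. It is at most $N_k$, because for $i\ge1$ it is at most $\exp(N_{k-q+1})\le\exp(N_{k-2})$. By \eqref{eq:block},
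\[\int W_k\dif\mu\le\int W_{k-q}Y_k\dif\mu\le\int W_{k-q}\dif\mu+\varepsilon_k.\]
Thus $\int W_k\dif\mu\le C_1$. Taking $\chi_n=0$ for $n\notin J'$ and $k$ large gives \eqref{eq:adm}.
\end{proof}

\subsubsection{Completing the proof of Theorem \ref{t:general}}
For $J\subset\N$ write
\[\Phi_J(N,x)=\sum_{n\in J,\,n\le N}p_n(x),\qquad D_J(N,x)=\sum_{n\in J,\,n\le N}(\xi_n(x)-p_n(x)).\]
We use dyadic chaining as in \cite{GK}, but with a time scale that depends on $x$.

\begin{lem}\label{l:chain}
There is $C_2$ such that, for every admissible $(J,G)$, every $j\in\N$ and every $u\ge1$,
\[\mu\Big\{x\in G:\sup_{N:\,\Phi_J(N,x)\le2^j}|D_J(N,x)|>C_2\big(\sqrt{2^ju}+ju\big)\Big\}\le C_2e^{-u}.\]
\end{lem}
\begin{proof}
By monotone convergence we may take $J$ finite. We discard the null set on which $\xi_n=1$ and $p_n=0$ for some $n$. For integers $0\le a<b$, let $\chi_n(x)$ indicate that $n\in J$ and $a<\Phi_J(n,x)\le b$. This sequence is adapted, and $\sum\chi_np_n\le b-a+1\le2(b-a)$. Put $D(a,b]=\sum\chi_n(\xi_n-p_n)$. For $v\ge1$, apply \eqref{eq:adm} and Markov's inequality with $\pm\lambda$, where $\lambda=\min(\lambda_0,\sqrt{v/(b-a)})$. Outside a subset of $G$ of measure at most $2C_1e^{-v}$, we obtain
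\[|D(a,b]|\le2C_0\lambda(b-a)+v/\lambda\ll\sqrt{(b-a)v}+v.\]
For $0\le i\le j$, use this with $v=u+i$ on each of the $2^i$ dyadic subintervals of $(0,2^j]$ of length $2^{j-i}$. The exceptional sets have total measure $O(e^{-u})$. Off them, every integer $0\le b\le2^j$ satisfies
\[|D(0,b]|\ll\sum_{i=0}^j\big(\sqrt{2^{j-i}(u+i)}+u+i\big)\ll\sqrt{2^ju}+ju,\]
where $D(0,0]=0$. Finally, suppose that $0<\Phi_J(N,x)\le2^j$ and let $b=\lceil\Phi_J(N,x)\rceil$. Since $\xi_n\ge0$ and $0\le p_n\le1$,
\[D(0,b-1]-2\le D_J(N,x)\le D(0,b]+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of statement {\upshape(3)}]
Apply Lemma \ref{l:chain} to $(I_k,X)$ with $u=2\log((j+1)(k+1))$. The exceptional measures are summable over $(j,k)$. So for almost every $x$ there is $j_0$ such that the bound holds for all $j\ge j_0$ and all $k$. Given $N$, use for each block meeting $[1,N]$ the least $j\ge j_0$ with $2^j\ge\Phi_{I_k}(N,x)$. This gives
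\[|D_{I_k}(N,x)|\ll\sqrt{1+\Phi_{I_k}(N,x)}\,\log^2(\Phi+\Lambda).\]
Sum over these $O(\Lambda)$ blocks and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:count} under {\upshape(D)}]
Let $(J,G)$ be one of the countably many pairs in Lemma \ref{l:far}. Lemma \ref{l:chain} with $u=2\log(j+1)$ and the Borel--Cantelli lemma show that, for almost every $x\in G$,
\[|D_J(N,x)|\ll1+\sqrt{\Phi(N,x)\log\log(\Phi(N,x)+3)}.\]
Almost every $x$ lies in $G_k$ for all $k\ge k_1(x)$. The $q$ sets $J$ with $k_0=k_1,\dots,k_1+q-1$ partition $[N_{k_1},\infty)\cap\N$. Adding their contributions finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:any}}\label{s:appl}
\subsection{Proof of Theorem \ref{t:any}}
Let $\mu_i$ be the $i$-th marginal of $\mu$, and let $M=M_n$ be the least power of $2$ with $M\ge n^2$. Let $\Gamma_{n,i}$ consist of the points $k/M$ and the quantiles $\inf\{t\in[0,1]:\mu_i([0,t])\ge k/M\}$, for $0\le k\le M$. Cut $[0,1]$ into \emph{cells}: the single points of $\Gamma_{n,i}$ and the open intervals between them. There are at most $2M$ open cells, each of length and $\mu_i$-measure at most $1/M$. Let $\cp_n$ be the product of these $d$ partitions. Its atoms are hyperrectangles of diameter at most $n^{-2}$, and (A) and (B) hold. We use these partitions until Section \ref{s:gibbs}.

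It remains to check (C) for $A_n(\bx)=R(\bx,\br_n)\cap[0,1]^d$. The set $\mathcal A_n$ is defined by $2d$ inequalities $\pm(y_i-x_i)<r_{n,i}$. Fix one, say $t-s<r$ in coordinate $i$. Call a pair of cells $(I,J)$ \emph{mixed} if the inequality holds at some but not all $(s,t)\in I\times J$.

A one-point cell $I$ forms a mixed pair with at most one cell $J$, which is open. The same holds with the roles reversed. Such pairs have total $\mu_i\times\mu_i$-measure at most $2/M$.

Two mixed pairs $(I,J)$ and $(I',J')$ cannot satisfy $I<I'$ and $J>J'$, since then every value of $t-s$ on $I'\times J'$ would be below every value on $I\times J$. So the mixed pairs of open cells form a chain in the product order. There are at most $4M$ of them, each of measure at most $M^{-2}$.

Altogether $\int\mu(\Delta_n(\bx))\dif\mu(\bx)\le12d/n^2$. This proves (C), and Theorem \ref{t:general} applies.\qed

\subsection{Proof of Theorem \ref{t:sing}}
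Only (D) needs to be checked.

In case (1), suppose that there are $m$ intervals of monotonicity. Then $[0,1]$ splits into at most $m^n$ intervals on which $T^n$ is monotone. Hence it splits into $O(n^2m^n)$ intervals, each mapped by $T^n$ into one atom of $\cp_n$. An atom of $\cp_{\exp_2(n)}$ that is not contained in one of these intervals is an open cell containing one of their endpoints. Such atoms have total measure $O(n^2m^n/\exp_2(n))$, which is summable. This gives (D).

For case (2), let $\cs_n$ be the union of $\cs$ and the $O(n^2)$ hyperplanes $\{x_i=t\}$, $t\in\Gamma_{n,i}$.

\begin{lem}\label{l:holder}
Let $T$ be piecewise H\"older. Suppose that for some $k$, for $\mu$-almost every $\bx$ and all large $n$,
\begin{equation}\label{eq:slow}
\dist(T^j\bx,\cs_n)\ge1/\exp_k(n)\qquad(0\le j\le n).
\end{equation}
Then {\upshape(D)} holds with $\ell=k+3$.
\end{lem}
\begin{proof}
Let $\eta=1/\exp_{k+3}(n)$ and $|\by-\bx|\le\eta$. For large $n$ we have $\eta^{\alpha^{n}}\le\alpha/\exp_k(n)$. By \eqref{eq:slow} and induction, $|T^j\bx-T^j\by|\le\eta^{\alpha^j}$ for $0\le j\le n$. In particular $|T^n\bx-T^n\by|<\dist(T^n\bx,\cs_n)$, so $T^n\by\in\cp_n(T^n\bx)$.
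\end{proof}

Apply the hypothesis of case (2) with $2^n$ in place of $n$. By invariance of $\mu$, condition \eqref{eq:slow} with $k=\ell+1$ fails on a set of measure $O(n^32^{-n})$. The Borel--Cantelli lemma and Lemma \ref{l:holder} give (D).\qed

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:shape}}
Theorem \ref{t:main} is the case $H_n=R(\mathbf0,\br_n)$ of Theorem \ref{t:shape}. Let $h$ be the density of $\mu$, extended by zero to $\R^d$.

First suppose that $h\in L^q$, $q>1$. Each set $(\bx+H_m)\cap[0,1]^d$ lies between two unions of at most $k^d$ disjoint cubes of side $1/k$, whose difference has volume $O(1/k)$. By H\"older's inequality the difference has $\mu$-measure $O(k^{1/q-1})$. So \eqref{eq:mix} holds for these sets with the rate $O(k^de^{-\tau n}+k^{1/q-1})$. The choice $k=\lceil e^{\tau n/(2d)}\rceil$ shows that the additional mixing hypothesis is automatic. From now on $h$ is arbitrary.

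\subsubsection{The counting formula}
Take $A_n(\bx)=(\bx+H_n)\cap[0,1]^d$. If $\one_{\mathcal A_n}$ is not constant on a product $P\times P'$ of atoms, then the convex set $P'-P$ meets $\partial H_n$. Its diameter is at most $2n^{-2}$, so $\Delta_n(\bx)\subset\bx+(\partial H_n)(3n^{-2})$. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_{\R^d}\mu(\bx+V)\dif\lm^d(\bx)=\lm^d(V)\qquad\text{for every Borel set }V.
\end{equation}
Hence $\sum_n\mu(\Delta_n(\bx))<\infty$ for $\lm^d$-almost every $\bx$, and (C) holds.

Let $\cs=\partial[0,1]^d\cup\bigcup_i\partial U_i$. If $|\bx-\by|<\dist(\bx,\cs)$, then the segment from $\bx$ to $\by$ lies in a single $U_i$, where $DT$ is bounded. So $T$ is piecewise H\"older when $\alpha$ is small. The branches are injective and their Jacobians are bounded below, so $\lm^d(T^{-1}V)\le C\lm^d(V)$ for some $C\ge1$ and all Borel $V$. Also $\lm^d(\cs_n(\varepsilon)\cap[0,1]^d)=O(n^2\varepsilon)$. Therefore \eqref{eq:slow} with $k=2$ fails on a set of Lebesgue measure $O(n^3C^n/\exp_2(n))$. This is summable and $\mu\ll\lm^d$, so Lemma \ref{l:holder} gives (D). Theorem \ref{t:general} now yields \eqref{eq:count}.

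\subsubsection{The zero-one law}
If $\sum\lm^d(H_n)<\infty$, then $\Phi(N,\bx)$ is bounded for almost every $\bx$, by \eqref{eq:fub}.

If the series diverges, choose $t_n\in(0,1]$ with $t_n\to0$ and $v_N:=\sum_{n\le N}\lm^d(t_nH_n)\to\infty$. The functions $K_N=v_N^{-1}\sum_{n\le N}\one_{t_nH_n}$ are non-negative and have integral $1$. Their mass outside any neighbourhood of the origin tends to $0$. Since $t_nH_n\subset H_n$,
\[\frac{\Phi(N,\bx)}{v_N}\ge\int h(\bx+\bz)K_N(\bz)\dif\lm^d(\bz).\]
The right side tends to $h$ in $L^1$, and so almost everywhere along a subsequence. As $h>0$ $\mu$-almost everywhere and $\Phi$ is non-decreasing in $N$, we get $\Phi(N,\bx)\to\infty$ for $\mu$-almost every $\bx$. In both cases \eqref{eq:count} gives the conclusion.\qed

\subsection{Proof of Theorem \ref{t:gibbs}}\label{s:gibbs}
We apply Theorem \ref{t:general} on $\Sigma$. Let $\cc$ consist of $\emptyset$, the cylinders, and the preimages under $\pi$ of the balls in \eqref{eq:ann}. We use two standard properties of $\nu$ \cite[Chapter 1]{Bow}. Cylinders have measure exponentially small in their length. Moreover, for some $\gamma<1$, every union $F$ of cylinders of length $l\le n$ satisfies $|\nu(F\cap\sigma^{-n}G)-\nu(F)\nu(G)|\ll\gamma^{n-l}\nu(F)\nu(G)$ for all Borel $G$.

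By the first property and \eqref{eq:ann}, each member of $\cc$ lies between two unions of cylinders of length $\lfloor n/2\rfloor$ whose measures differ by an exponentially small amount. The second property then gives (A).

Let $\cp_n$ be the partition into cylinders of length $\lceil A\log(n+1)\rceil$, so that (B) holds. If the constant $A$ is large, then H\"older continuity of $\pi$ and \eqref{eq:ann} give $\nu(\Delta_n(\omega))\ll n^{-2}$, which is (C). Condition (D) holds with $\ell=2$, because $A\log\exp_2(n)\ge n+\lceil A\log(n+1)\rceil$ for large $n$.\qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}
Part (1) follows from Theorem \ref{t:any}\,(2), since $\lm^1(R(x,r)\cap[0,1])\ge r$ for $x,r\in[0,1]$.

For part (2), assume that $\sum_{n=N}^{2^N}r_n\to0$. We construct a stationary process $(X_n)_{n\ge0}$, uniformly distributed on $[0,1]$, such that $X_{1}$ is a function of $X_0$. The digits of $X_0$ are chosen so that returns in many different blocks of times all require the same rare event. Random translations hide this event from the mixing inequality. Markers and quantile transforms, both standard devices, are used to implement this.

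\subsection{Choice of scales}
Replacing $r_n$ by $\max(r_n,n^{-2})$ preserves the hypotheses and enlarges the recurrence set. Monotonicity gives $nr_n\to0$. So we may fix a large power of two, $N_1$, such that $n^{-2}\le r_n\le1/n$ for $n\ge N_1$ and $\sum_{N<n\le\exp_3(N)}r_n\le1$ for $N\ge N_1$. The notation $N_j$, $I_j$ of this section is independent of Section \ref{s:general}.

Given $N_j$, consider the intervals $(M,M^{12}]$ with $M=2^{12^i}$ and $N_j\le i<2N_j$. They are disjoint and lie in $(N_j,\exp_3(N_j)]$. On one of them the sum of the $r_n$ is at most $1/N_j$, and we let $N_{j+1}$ be its left endpoint. Put $I_j=(N_j^{12},N_{j+1}]\cap\N$ and $a_j=\sum_{n\in I_j}r_n$. Then
\begin{equation}\label{eq:scales}
N_{j+1}\ge2^{N_j^6},\qquad\sum_j\sum_{N_j<n\le N_j^{12}}r_n<\infty,\qquad a_j\le1,\qquad a_j\to0.
\end{equation}
Let $Q_0=1$, and for $j\ge1$ let $Q_j=N_{j+1}^2$ and $B_j=Q_j/Q_{j-1}\in\N$.

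Choose integers $s_0=0$ and $s_{m+1}\ge s_m+3$ such that $a_j\le2^{-m}$ whenever $m\ge1$ and $j\ge s_m-1$. For $m\ge1$, the level $j=s_m$ is called \emph{coding} and the level $j=s_m-1$ is called \emph{idle}. The levels $s_m<j<s_{m+1}-1$, for $m\ge0$, are \emph{active of generation $m$}.

\subsection{Construction of the process}
At each site $n\ge0$ place random variables $u_j(n),w_j(n)$ for $j\ge1$, and $\theta_{m,0}(n),\theta_{m,1}(n)$ for $m\ge0$. All of these are independent and uniform on $[0,1)$. For $j$ active of generation $m$, write $\theta^j=\theta_{m,\,j\bmod2}$. Let $\ct_n$ be the $\sigma$-algebra generated by the variables at sites $\ge n$.

By induction on $j$ we define $\ct_n$-measurable digits $Z_j(n)\in\{0,\dots,B_j-1\}$, using the same rule at every site. Write $\bZ_j(n)=(Z_1(n),\dots,Z_j(n))$ and
\[X_n=\sum_{j\ge1}\frac{Z_j(n)}{Q_j}.\]

\smallskip\noindent\emph{Idle levels.} Put $Z_j(n)=\lfloor B_ju_j(n)\rfloor$.

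\smallskip\noindent\emph{Coding levels.} For each value $z$ of $\bZ_{j-1}(0)$, split $[0,1)$ into at most $Q_{j-2}$ half-open intervals $J(z,z')$ of lengths $\PP(\bZ_{j-2}(1)=z'\mid\bZ_{j-1}(0)=z)$. Let $V$ be the point at relative position $u_j(n)$ in $J(\bZ_{j-1}(n),\bZ_{j-2}(n+1))$. Put $Z_j(n)=\lfloor B_jV\rfloor$. Given $\bZ_{j-1}(n)$, the point $V$ is uniform, and hence so is $Z_j(n)$.

\smallskip\noindent\emph{Active levels.} Let $L=N_{j+1}^2$. A site $k$ is a \emph{marker} if $w_j(k)<1/L$, or if $w_j(i)\ge1/L$ for all $k\le i\le k+L^2$. This has probability at most $2/L$. Let $b_j(n)$ be the first marker $\ge n$. We always have $b_j(n)\le n+L^2$.

Define $Y_j(n)\in\mathbb Z/B_j\mathbb Z$ by descending induction on $n$, starting afresh at each marker. Call a residue $y$ \emph{forbidden at $n$} if, for some $k\in I_j$,
\[n+k\le b_j(n),\qquad\bZ_{j-1}(n+k)=\bZ_{j-1}(n),\]
and $y-Y_j(n+k)$ is congruent to an integer of absolute value at most $2r_kQ_j$. List the residues with the forbidden ones first, each part in increasing order, and number the list from $0$. Let $Y_j(n)$ be the entry with number $\lfloor B_j\theta^j(n)\rfloor$. Finally put
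\[Z_j(n)=Y_j(n)+\lfloor B_ju_j(b_j(n))\rfloor\pmod{B_j}.\]

\smallskip
We record three consequences of these definitions.
\begin{enumerate}[(F1)]
\item $\bZ_j(0)$ depends only on the $u_i,w_i$ with $i\le j$, and on the $\theta^i$ with $i\le j$ active. For active $j$, the variable $Y_j(0)$ does not depend on $u_j$.
\item $\bZ_j(0)$ depends only on the sites $0,\dots,3N_{j+1}^4$. If $j$ is coding, it depends only on the sites $0,\dots,3N_{j-1}^4+1$. Indeed, an active level extends the range by at most $2N_{j+1}^4$, an idle level by $0$, and a coding level by at most $1$.
\item For active $j$, the digit $Z_j(0)$ is the image of $\lfloor B_j\theta^j(0)\rfloor$ under a permutation determined by $\bZ_{j-1}(0)$, the sequences $u_j,w_j$, and $\ct_{N_j^{12}}$.
\end{enumerate}

\subsection{Exponential mixing}
Let $\ck_i$ be the $\sigma$-algebra generated by $\ct_{N_{i+1}^5}$, the sequences $u_l,w_l$ with $l>i$, and the sequences $\theta_{m,0},\theta_{m,1}$ with $s_{m+1}>i$. These $\sigma$-algebras decrease with $i$.

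\begin{lem}\label{l:pad}
For $i\ge0$, the vector $\bZ_i(0)$ is uniform and independent of $\ck_i$.
\end{lem}
\begin{proof}
We argue by induction, the case $i=0$ being empty. Suppose that $i$ is active or idle. Condition on all variables except $u_i(0),\dots,u_i(N_{i+1}^4)$. This fixes $\bZ_{i-1}(0)$ and the generators of $\ck_i$. If $i$ is active, it also fixes $b_i(0)$ and $Y_i(0)$. So $Z_i(0)$ is conditionally uniform, and the induction hypothesis gives the claim.

If $i$ is coding, then $\bZ_i(0)$ is uniform by construction and the induction hypothesis. By (F1) and (F2), it depends on none of the generators of $\ck_i$.
\end{proof}

\begin{lem}\label{l:unif}
For $j\ge2$, the vector $\bZ_j(0)$ is uniform and independent of $\ct:=\ct_{N_{j-1}^5}$.
\end{lem}
\begin{proof}
If $j$ is coding, this follows from Lemma \ref{l:pad} and (F2).

Suppose that $j-1$ is coding. Then $j$ is active and begins a new generation. By (F1) and (F2), the objects $\bZ_{j-1}(0)$, $\theta^j(0)$ and $(\ct,u_j,w_j)$ are mutually independent. The claim follows from (F3).

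In the remaining case $j-1$ is active, and $j$ is active or idle. Suppose that $j$ is active. Then $\theta^{j-1}(0)$ and $\theta^j(0)$ are distinct variables, and both are $\ck_{j-2}$-measurable. By Lemma \ref{l:pad}, the four objects
\[\bZ_{j-2}(0),\qquad\theta^{j-1}(0),\qquad\theta^j(0),\qquad\mathcal H:=(\ct,u_{j-1},w_{j-1},u_j,w_j)\]
are mutually independent. By (F3), $Z_{j-1}(0)$ is uniform given $(\mathcal H,\bZ_{j-2}(0))$, and $Z_j(0)$ is uniform given $(\mathcal H,\bZ_{j-2}(0),\theta^{j-1}(0))$. The latter data determine $\bZ_{j-1}(0)$, so the claim follows. If $j$ is idle, argue in the same way with $u_j(0)$ in place of $\theta^j(0)$, omitting $u_j,w_j$ from $\mathcal H$.
\end{proof}

In particular $X_0$ is uniform on $[0,1]$, and almost surely it determines its digits. Given $n\ge N_1^5$, take $j\ge2$ with $N_{j-1}^5\le n<N_j^5$. Then $Q_j\ge2^n$ by \eqref{eq:scales}. Lemma \ref{l:unif} shows that for every interval $F\subset[0,1]$,
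\begin{equation}\label{eq:procmix}
\big|\PP(X_0\in F\mid\ct_n)-\lm^1(F)\big|\le2/Q_j\le2^{1-n}.
\end{equation}

Now let $j$ be a coding level. The interval $[Z_j(0)/B_j,(Z_j(0)+1)/B_j)$ lies inside a single interval $J(\bZ_{j-1}(0),z')$, except with probability at most $Q_{j-2}/B_j$. When it does, $z'=\bZ_{j-2}(1)$. These probabilities are summable over $j$. So almost surely, for all large $m$, the vector $\bZ_{s_m-2}(1)$ equals a fixed function of $\bZ_{s_m}(0)$. Passing to the limit, we obtain a Borel map $T\colon[0,1]\to[0,1]$ with $X_1=TX_0$ almost surely.

By stationarity, $T$ preserves $\lm^1$ and $X_n=T^nX_0$ almost surely. Since $X_n$ is $\ct_n$-measurable, \eqref{eq:procmix} gives \eqref{eq:mix} for $n\ge N_1^5$. Enlarging $c$ covers the remaining $n$.

\subsection{Completing the proof of Theorem \ref{t:sharp}}
By \eqref{eq:scales} and the choice of the $s_m$, the sum of $r_n$ over all times outside the active blocks $I_j$ is finite. By Theorem \ref{t:any}\,(1), almost surely only finitely many returns occur at those times.

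Let $j$ be active of generation $m\ge1$. Note that $Q_{j-1}\le N_j^2$, and that $r_k\le N_j^{-12}$ and $r_kQ_j\ge1$ for $k\in I_j$. Consider the following three events.
\begin{enumerate}[(i)]
\item $b_j(0)<N_{j+1}$. This has probability at most $2/N_{j+1}$.
\item $X_0$ is within $N_j^{-12}$ of a multiple of $1/Q_{j-1}$. This has probability at most $2N_j^{-10}$.
\item For some $z$, the sum $W_z=Q_{j-1}\sum_{k\in I_j}r_k\one_{\{\bZ_{j-1}(k)=z\}}$ exceeds $a_j+1/N_j$.
\end{enumerate}
Each $W_z$ has mean $a_j$. By (F2), two of its terms are independent when their indices differ by more than $3N_j^4$. Its variance is therefore at most $Q_{j-1}(6N_j^4+1)N_j^{-12}a_j\le N_j^{-5}$. Chebyshev's inequality and a union bound over $z$ show that (iii) has probability at most $1/N_j$. So almost surely none of (i)--(iii) occurs for large active $j$.

Suppose that none of them occurs, and that $|X_k-X_0|<r_k$ for some $k\in I_j$. Since (ii) fails, $\bZ_{j-1}(k)=\bZ_{j-1}(0)$, and therefore
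\[|Z_j(k)-Z_j(0)|\le r_kQ_j+1\le2r_kQ_j.\]
Since (i) fails, $k\le b_j(0)$ and $b_j(k)=b_j(0)$. Hence $Y_j(k)-Y_j(0)\equiv Z_j(k)-Z_j(0)$ modulo $B_j$, and $Y_j(0)$ is forbidden at $0$.

Each $k'\in I_j$ with $\bZ_{j-1}(k')=\bZ_{j-1}(0)$ forbids at most $5r_{k'}Q_j$ residues, and the forbidden residues come first in the list. Since (iii) fails, we conclude that
\[\theta^j(0)\le5W_{\bZ_{j-1}(0)}\le5(a_j+1/N_j)\le10\cdot2^{-m}.\]
Thus, for large $m$, a return at \emph{any} active level of generation $m$ forces
\[\min\big(\theta_{m,0}(0),\theta_{m,1}(0)\big)\le10\cdot2^{-m}.\]
This event has probability at most $20\cdot2^{-m}$, so almost surely it occurs for only finitely many $m$. Each generation involves finitely many times. Therefore $\lm^1(\rc(\{r_n\}))=0$.\qed

\end{document}
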